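# Initial–Boundary Value Problems for Multidimensional Quadrilateral Lattices on Arbitrary Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The initial–boundary value problem for $N$-dimensional quadrilateral lattices is studied with data on an arbitrary set of vertices. It is shown that every regular lattice on a box is an affine image of the lattice of intersection points of $2N$ flags. This gives a necessary and sufficient condition for solvability in all ambient dimensions and, in large ambient dimension, the exact domain of determinacy of any set. The problems which are well posed in all ambient dimensions are classified, on boxes and on $\mathbb Z^N$, and are solved by a closed formula. On a box, every other problem is well posed in at most one ambient dimension.

*Keywords:* Integrable systems, discrete geometry, Cauchy problem, ample sets

## 1. Introduction

Lattices with planar quadrilaterals, also called Q-nets, are the basic objects of integrable discrete geometry [1, 2]. They are governed by the discrete Darboux equations [3], and many other geometric lattices arise as their reductions [2, 4].

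Doliwa and Santini [1] proved that a multidimensional quadrilateral lattice (MQL) is determined uniquely by generic quadrilateral surfaces given on the $N(N-1)/2$ coordinate planes, in any ambient dimension $M\ge N$. This has remained the standard way to pose the problem [2, 5]. Data on stepped surfaces and rhombus tilings, which are propagated by cube flips, have also been used [6, 7].

These results give sufficient conditions on the set which carries the data. More is known for two-dimensional systems. Adler and Veselov [8] characterized the well-posed Cauchy paths for integrable equations on quad-graphs by their intersections with characteristics (see also [9]). We know of no corresponding criterion in the literature for quadrilateral lattices.

In this paper the data are placed on an arbitrary subset $S$ of a box in $\mathbb Z^N$. Let $D$ be the sum of the side lengths of the box, and call a hyperplane $n_i=k+\frac12$ a *wall*. Our results are these.

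i) We represent all regular lattices on the box by means of $2N$ flags (Theorem 1).

ii) For every $S$ we find exactly which vertices of a generic lattice are determined by the data when $M\ge D$ (Theorem 2).

iii) We find all sets $S$ on which generic data can be extended to a lattice for every $M$ (Theorem 3).

iv) We prove that the problem is well posed for every $M$ if and only if any two orthogonal walls of the box cut a common square of $S$, and any three leave an octant free of $S$. Every other set fails for all $M$, with at most one exception (Theorem 4). The same two conditions characterize the well-posed problems on $\mathbb Z^N$ (Theorem 5).

The theorem of [1] is the sufficiency part of iv) for one particular set.

Several of our tools come from elsewhere. The lift of a lattice to the maximal dimension is used for $N=2$ by Affolter and Fairley [10], whose term *extensive* we adopt. For a single cube, the flag representation reduces to the intersection formula of [1]. Intersection points of flags were studied by Fock and Goncharov [11] and by Ardila and Billey [12]. Their appearance here agrees with Doliwa's description of quadrilateral lattices by Desargues maps [13]. Given Theorem 1, the rank formula of Section 4 is a case of [12, Theorem 2.2] (see also [14]); we include a short direct proof. The sets in iii) and iv) are described in terms of the lopsided, or ample, sets of [15–18].

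Section 2 formulates the problem, and Section 3 introduces the flags. Uniqueness is treated in Section 4 and existence in Section 5. Section 6 constructs the solution and classifies the well-posed problems.

## 2. Quadrilateral Lattices and Their Data

We work over $\mathbb C$ and return to real lattices in Section 6. A property is *generic* if it holds on a non-empty Zariski open subset of an irreducible variety. Fix $N\ge2$ and integers $l_i\ge1$, and put
$$B=\prod_{i=1}^N\{0,\dots,l_i\},\qquad D=\sum_i l_i,\qquad P=\sum_{i<j}l_il_j .$$

A *half-space* is the set of lattice points on one side of a wall. A wall *cuts* a set if the set has points on both sides of it. Exactly $D$ walls cut $B$, and the letters $h,g$ will denote the $2D$ half-spaces of these walls. Every vertex of $B$ lies in $D$ of them.

For a non-empty $U\subset B$ we use the following notation:

- $[U]$ is the smallest box containing $U$ (sub-boxes may have sides of length zero);
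- $L(U)$ is the number of walls cutting $U$;
- $F(U)$ is the number of elementary squares contained in $U$;
- $\chi(U)=|U|-F(U)$, with $\chi(\emptyset)=0$.

Connectedness refers to the edges of $\mathbb Z^N$.

Let $T_i$ be the shift in the $i$-th direction and $\Delta_i=T_i-1$. Planarity of the quadrilateral over a square $q=\{n,T_in,T_jn,T_iT_jn\}$ is expressed by the Laplace equation
$$\Delta_i\Delta_jx=(T_iA_{ij})\Delta_ix+(T_jA_{ji})\Delta_jx .\tag{1}$$
We write it as
$$\sum_{v\in q}K_q(v)\,x(v)=0 .\tag{2}$$
The four numbers $K_q(v)$ have sum zero, and $K_q(T_iT_jn)=1$. Otherwise they are arbitrary.

Let $A_U\in\mathbb C^{2F(U)}$ be the collection of coefficients on the squares of $U$. Let $\mathrm{Sol}_U(A)$ be the space of scalar functions on $U$ satisfying (1) on these squares.

A solution on $B$ is determined by its values at the $D+1$ points of the coordinate axes. These values are arbitrary exactly when the equations (1) are compatible, that is, when $A$ satisfies the MQL equations of [1].

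**Definition 1.** The coefficients $A$ on $B$ are *regular* if $\dim\mathrm{Sol}_B(A)=D+1$ and $K_q(v)\neq0$ for all $q$ and $v\in q$. A *regular lattice* in $\mathbb C^M$, $M\ge1$, is a pair $(A,x)$ with $A$ regular and $x\in\mathrm{Sol}_B(A)^M$.

Suppose that a map $x$ has planar quadrilaterals, none with three collinear vertices, and that its elementary hexahedra are not flat. Then it belongs to exactly one such pair. For $M\ge3$, Definition 1 therefore describes the usual generic lattices.

The *data* on a non-empty set $S\subset B$ are $A_S$ and $x|_S$. Let $d(S)$ be the generic, hence minimal, value of $\dim\mathrm{Sol}_S$ as $A_S$ ranges over all of $\mathbb C^{2F(S)}$. Consider the pairs formed by coefficients attaining this minimum and by an element of $\mathrm{Sol}_S^M$. They form an irreducible variety $\mathcal D_M(S)$, with
$$\dim\mathcal D_M(S)=2F(S)+M\,d(S).\tag{3}$$

**Definition 2.** The problem on $S$ is *solvable* in dimension $M$ if a generic point of $\mathcal D_M(S)$ is the restriction of a regular lattice on $B$. It is *well posed* in dimension $M$ if this lattice is also unique.

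When $S$ is the union of the coordinate planes, these data are the initial curves and the $N(N-1)$ functions of two variables of [1].

## 3. Formulation in Terms of Flags

Let $A$ be regular, and let $1,y^1,\dots,y^D$ be a basis of $\mathrm{Sol}_B(A)$. We call $y:B\to\mathbb C^D$ an *extensive* lattice. It is determined by $A$ up to an affine transformation. Every lattice with coefficients $A$ is $x=\pi\circ y$ for an affine map $\pi$. We write $\langle\cdot\rangle$ for the affine span.

We first show that, for connected $U$,
$$\langle y(U)\rangle=\langle y([U])\rangle,\qquad \dim\langle y(U)\rangle=L(U).\tag{4}$$
By regularity, each vertex of a quadrilateral lies in the span of the other three. So we may enlarge $U$ by completing squares, as long as possible, without changing the span. The resulting connected set is a box, and hence equals $[U]$. Indeed, if one of its points were adjacent to a maximal box contained in it, completing squares would add a whole layer to that box. This proves the first equality.

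In particular, the $D+1$ vertices of any monotone path from the lowest to the highest corner of $B$ span $\mathbb C^D$, so they are affinely independent. Taking such a path through the lowest and highest corners of $[U]$ gives the second equality.

If two sub-boxes $B_1,B_2$ intersect, their union is connected, and
$$L(B_1\cup B_2)+L(B_1\cap B_2)=L(B_1)+L(B_2).$$
Comparing dimensions by (4), we obtain
$$\langle y(B_1)\rangle\cap\langle y(B_2)\rangle=\langle y(B_1\cap B_2)\rangle .\tag{5}$$

Put $\Pi_h=\langle y(B\cap h)\rangle$. These subspaces form $2N$ partial flags, two for each direction. If $h^+$ is $h$ enlarged by one layer, then $\Pi_h$ is a hyperplane in $\Pi_{h^+}$, where $\Pi_{h^+}=\mathbb C^D$ if $h^+\supset B$. By (5),
$$\{y(n)\}=\bigcap_{h\ni n}\Pi_h .\tag{6}$$
Choose an affine function $f_h$ on $\mathbb C^D$ which cuts out $\Pi_h$ in $\Pi_{h^+}$. Then $\Pi_h$ is given by the equations $f_g=0$, $g\supset h$. Thus $y(n)$ is the unique solution of the $D$ linear equations
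$$f_h\big(y(n)\big)=0,\qquad h\ni n.\tag{7}$$

Conversely, take any $2D$ affine functions $f_h$ for which all the systems (7) are non-singular, and call the solution $y^f$. The four vertices of a square satisfy $D-2$ common independent equations, so they are coplanar. Hence $y^f$ is an extensive lattice if it spans $\mathbb C^D$ and no quadrilateral has three collinear vertices. In that case its flags are those cut out by $f$, by a comparison of dimensions.

All these conditions on $f$ are open. To see that they can be met, index the coordinates $\xi_w$ of $\mathbb C^D$ by the walls, and assign the functions $\xi_w$ and $\xi_w-1$ to the two sides of $w$. Consequently the extensive lattices form an irreducible variety $\mathcal Y$, which (6) identifies with an open subset of a product of $2N$ flag varieties.

Finally, fix $y\in\mathcal Y$ and $S\subset B$. By (6), another lattice $y'\in\mathcal Y$ agrees with $y$ on $S$ if and only if $\Pi'_h\supset y(S\cap h)$ for all $h$. Choose each flag starting from its largest member. At each step one chooses a hyperplane of $\Pi'_{h^+}$ containing the given subspace $\langle y(S\cap h)\rangle$. This choice has $\dim\Pi_h-\dim\langle y(S\cap h)\rangle$ parameters, where $\dim\emptyset=-1$. We have proved the following.

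**Theorem 1.** *For generic $f$, equations (7) define an extensive lattice. Every regular lattice on $B$ is an affine image of an extensive lattice of the form $y^f$. The extensive lattices which agree with a given $y\in\mathcal Y$ on a set $S$ form an irreducible variety of dimension*
$$\sum_h\big(L(B\cap h)-\dim\langle y(S\cap h)\rangle\big).\tag{8}$$

For $S=\emptyset$ this gives
$$\dim\mathcal Y=\sum_h\big(1+L(B\cap h)\big)=2\sum_i\sum_{m=0}^{l_i-1}(1+D-l_i+m)=D(D+1)+2P .$$
Dividing by the affine group, we see that the regular coefficients form an irreducible variety of dimension $2P$. The regular lattices in $\mathbb C^M$ form an irreducible variety of dimension
$$2P+M(D+1).\tag{9}$$

## 4. The Domain of Determinacy

Put $r(U)=1+\dim\langle y(U)\rangle$ for generic $y\in\mathcal Y$. This is the largest value attained on $\mathcal Y$, and $r$ is the rank function of a matroid on $B$. By (4), $r(U)\le1+L(U)$. We call $U$ *full* if equality holds.

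Our main tool is the variation of a single function in (7). Replace $f_h$ by $f_h+\varepsilon\psi$, with $\psi$ affine. The vertices outside $h$ do not move. A vertex $v\in h$ moves with initial velocity
$$\dot y(v)=-\psi\big(y(v)\big)\,e_{v,h},\tag{10}$$
where $(e_{v,g})_{g\ni v}$ is the basis of $\mathbb C^D$ dual to $(df_g)_{g\ni v}$.

*Every circuit is full.* Let $f$ be generic, and let $C$ be a circuit, that is, a minimal dependent set. Its affine relation $\sum\lambda_vy(v)=0$, $\sum\lambda_v=0$, has all $\lambda_v\ne0$. By genericity the relation persists for small $\varepsilon$, with coefficients analytic in $\varepsilon$.

Let $\phi$ be an affine function vanishing on $y(C)$ at $\varepsilon=0$. Differentiating $\sum\lambda_v\phi(y(v))=0$ gives
$$\sum_{v\in C\cap h}\lambda_v\,\psi\big(y(v)\big)\,d\phi(e_{v,h})=0 .$$
If the wall of $h$ cuts $C$, then $C\cap h$ is independent, so the numbers $\psi(y(v))$ are arbitrary. Hence $d\phi(e_{v,h})=0$ for all $v\in C\cap h$. For a fixed $v\in C$ this gives $L(C)$ independent vectors parallel to $\langle y(C)\rangle$. So $C$ is full.

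By (4), the union of two intersecting full sets is full. The maximal full subsets of $U$ therefore partition $U$. Every circuit of $U$ lies in one of them, so their ranks add up to $r(U)$. It follows that
$$r(U)=\min\Big\{\sum_k\big(1+L(B_k)\big):\ U\subset\bigcup_kB_k,\ \ B_k\text{ sub-boxes}\Big\}.\tag{11}$$

Moreover, *$r(U\cup\{n\})=r(U)$ if and only if $n\in[C]$ for some full $C\subset U$.* Sufficiency follows from (4). For necessity, take $C=\{n\}$ if $n\in U$. Otherwise take a circuit $C\cup\{n\}$ with $C\subset U$. Then $1+L(C\cup\{n\})=r(C)\le1+L(C)$, so $C$ is full and $n\in[C]$.

Now define
$$\widehat S=\big\{n\in B:\ r\big((S\cap h)\cup\{n\}\big)=r(S\cap h)\ \text{ for every }h\ni n\big\}.\tag{12}$$
By (11), this is a purely combinatorial construction. Let $x=\pi\circ y^f$, with $f$ and $\pi$ generic.

Suppose that $n\notin\widehat S$. For some $h\ni n$ there is a function $\psi$ vanishing on $y(S\cap h)$ but not at $y(n)$. The corresponding variation leaves $y|_S$, and hence $A_S$, unchanged for all small $\varepsilon$. By (10) it moves $x(n)$, since $d\pi(e_{n,h})\ne0$.

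Suppose instead that $n\in\widehat S$ and $M\ge D$, so that $\pi$ is injective. Let $x'$ be any regular lattice equal to $x$ on $S$. For $h\ni n$, choose a full $C\subset S\cap h$ with $n\in[C]$. The span of $x'(C)=x(C)$ has dimension $L(C)$, and that of $x'([C])$ has dimension at most $L(C)$. Hence
$$x'(n)\in\langle x(S\cap h)\rangle\subset\pi(\Pi_h),$$
and (6) gives $x'(n)=x(n)$. The outcome is the following.

**Theorem 2.** *Let $S\subset B$ be arbitrary, and let $x$ be a generic regular lattice in $\mathbb C^M$. For every $M$, no vertex outside $\widehat S$ is determined by the data on $S$. For $M\ge D$, every vertex $n\in\widehat S$ is determined, and*
$$\{x(n)\}=\bigcap_{h\ni n}\langle x(S\cap h)\rangle .\tag{13}$$

For example, let $S$ be the union of the one-dimensional faces of the box. Each $S\cap h$ is connected and $[S\cap h]=B\cap h$. Thus for $M\ge D$ these curves determine the whole lattice, although in general they cannot be prescribed freely.

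## 5. Solvable Problems

### Ample sets

A set of $k$ walls is *shattered* by $U$ if $U$ meets all $2^k$ intersections of their half-spaces. Such walls are mutually orthogonal. The set is *strongly shattered* if $U$ contains an elementary $k$-cube cut by all $k$ walls. A non-empty set $U$ is *ample* if it strongly shatters every set that it shatters.

Recording the side of each wall embeds $B$ isometrically in $\{0,1\}^D$, where these are the standard notions. We use three known facts.

**(F1)** The number $|U|$ lies between the number of strongly shattered sets and the number of shattered sets, the empty set included. Equality with either number is equivalent to ampleness [16, 17].

**(F2)** An ample set is connected, and its non-empty intersections with half-spaces are ample [15, 17].

**(F3)** An ample set which shatters no three walls can be built from one point, through ample sets, by adding one vertex at a time. The new vertex is either attached by an edge across a wall which did not cut the previous set, or it completes a square whose two walls were not shattered before [18, Theorem 4.1].

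**Definition 3.** A *sheet* is an ample set which shatters no three walls.

Two different squares cut by the same two walls are separated by a third wall, and together they shatter all three. So the squares of a sheet correspond bijectively to its shattered pairs. By (F1), each step in (F3) adds exactly one shattered set. A step of the first kind thus creates no square, and a step of the second kind creates exactly one. Consequently, for a sheet $U$ and any coefficients with all $K_q(v)\ne0$,
$$\dim\mathrm{Sol}_U(A)=\chi(U)=1+L(U).\tag{14}$$

### Free sets

Call $S$ *free* if the map $A\mapsto A_S$, defined on regular coefficients, has dense image in $\mathbb C^{2F(S)}$, and $r(S)=d(S)$.

When the image is dense and $A$ is generic, $\mathrm{Sol}_B(A)|_S$ is an $r(S)$-dimensional subspace of the $d(S)$-dimensional space $\mathrm{Sol}_S(A)$. So $r(S)\le d(S)$, and the problem on a free set is solvable in every dimension.

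Conversely, suppose that the problem is solvable for some $M>D$. Then the image of $A\mapsto A_S$ is dense. For generic data, the components of $x|_S$ and the constant $1$ span a space of dimension $\min(d(S),M+1)$. Since the data extend, this number is at most $r(S)\le D+1<M+1$. Hence $d(S)\le r(S)$, and $S$ is free.

We now prove that $S$ is free if and only if its connected components $S_1,\dots,S_m$ are sheets and
$$\sum_{k\in I}\big(1+L(S_k)\big)\le1+L\Big(\bigcup_{k\in I}S_k\Big)\quad\text{for every non-empty } I\subset\{1,\dots,m\}.\tag{15}$$

### Sufficiency

Take a cover of $S$ which attains the minimum in (11) with as few boxes as possible. Two intersecting or adjacent boxes could be merged without increasing the sum. So each component lies in a single box, and (15) gives
$$r(S)=\sum_k\big(1+L(S_k)\big)=\sum_k r(S_k).$$
By (14), $r(S)=d(S)=\chi(S)$. Since the ranks of the components add up, so do those of their subsets. Thus (F2), (4) and (14) give $r(S\cap h)=\chi(S\cap h)$ for every $h$.

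Subtract the fibre dimension (8) from $\dim\mathcal Y$. The image of $\mathcal Y$ in $\mathcal D_D(S)$ then has dimension
$$\sum_hr(S\cap h)=D|S|-(D-2)F(S)=2F(S)+D\,d(S),$$
because a vertex lies in $D$ half-spaces and a square in $D-2$. By (3), this image is dense. Hence so is the image of $A\mapsto A_S$, and $S$ is free.

### Necessity

Let $S$ be free, and take $y=y^f$ with $f$ generic. Then $A_S$ is generic and $\mathrm{Sol}_S(A)=\mathrm{Sol}_B(A)|_S$. Regard the $K_q$, $q\subset S$, as the rows of a matrix with columns indexed by $S$. The affine relations among the points $y(S)$ are exactly the linear combinations of these rows.

*Step 1. Let $B'$ be a sub-box or the empty set. If $\sum\mu_qK_q$ is supported in $B'$, then $\mu_q=0$ for every $q\not\subset B'$.*

Fix a square $q_0\not\subset B'$ of $S$. Change its row to $K_{q_0}+\varepsilon\kappa$, where $\kappa$ is any function with sum zero on the three vertices whose coefficients are not normalized. Since $A_S$ is generic, the columns outside $B'$ keep their rank for small $\varepsilon$. So $\mu$ extends to a continuous family $\mu(\varepsilon)$ of combinations supported in $B'$.

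Apply these combinations to a function $\varphi\in\mathrm{Sol}_S(A)$ vanishing on $S\cap B'$. The unperturbed rows annihilate $\varphi$, so
$$\varepsilon\,\mu_{q_0}(\varepsilon)\sum_v\kappa(v)\varphi(v)=0 .$$
If $\mu_{q_0}\ne0$, every such $\varphi$ is therefore constant on three vertices of $q_0$, and hence on all four.

For $B'=\emptyset$ this is false for some component of $y$. For $B'\neq\emptyset$, choose $h\supset B'$ and an edge $vv'$ of $q_0$ lying outside $h$. The function $\varphi=f_h\circ y$ vanishes on $B'$. The distinct points $y(v)$ and $y(v')$ do not depend on $f_h$, so $\varphi(v)\ne\varphi(v')$ for generic $f$. This proves Step 1.

Call a connected component of a set $S\cap B'$, with $B'$ a sub-box, a *piece*. The components of the intersection of a piece with a box are again pieces. By Step 1 the rows are independent, and the relations on $S\cap B'$ are generated by its own squares. Together with (4), this gives:

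(α) $\chi(U)\ge1+L(U)$ for every connected $U\subset S$;

(β) $\chi(U)=1+L(U)$ for every piece $U$;

(γ) $r(S\cap B')$ is the sum of the ranks of the components of $S\cap B'$.

The inequalities (15) follow from (γ) with $B'=B$. It remains to show that the components of $S$ are sheets.

*Step 2. The intersection of a piece with a half-space is connected or empty.*

Let $U$ be a counterexample with the fewest points, and let $C_1,\dots,C_k$, $k\ge2$, be the components of $U\cap h$. Since $U$ is connected, some component $C$ of $U\setminus h$ is adjacent to two of them.

Let $B'$ be $[C]$ enlarged by one layer across the wall of $h$. The component of $U\cap B'$ containing $C$ is also a counterexample, so it equals $U$. Hence $L(U)=L(C)+1$ and $U\setminus h\subset[C]$. By (4) and (γ), $U\setminus h=C$. In particular, every $C_j$ is adjacent to $C$.

Let $F_j$ be the number of squares of $U$ which are cut by the wall and have an edge in $C_j$. Applying (α) to $C\cup C_j$ and (β) to $C$ gives
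$$\chi(C)+\chi(C_j)-F_j\ \ge\ 2+L(C)=\chi(C)+1 .$$
Therefore
$$\chi(U)=\chi(C)+\sum_j\big(\chi(C_j)-F_j\big)\ \ge\ L(U)+k,$$
which contradicts (β).

It follows that every non-empty intersection of a piece with a box is a piece.

*Step 3. In a piece, the number of squares equals the number of shattered pairs.*

Let a wall $w$ cut a piece $U$ into the pieces $U^+$ and $U^-$. Let $W^\pm$ be the set of walls cutting $U^\pm$. Since $U$ is connected, $L(U)=1+|W^+\cup W^-|$. By (β), the number of squares of $U$ cut by $w$ is
$$\chi(U^+)+\chi(U^-)-\chi(U)=|W^+\cap W^-| .\tag{16}$$
The right-hand side counts the walls $u$ for which $\{w,u\}$ is shattered. Summing over $w$ proves the claim.

*Step 4. No two squares of a piece are cut by the same two walls.*

Otherwise take a smallest piece $U$ with two such squares $q,q'$, cut by $w$ and $w'$. By minimality, $U\subset[q\cup q']$. So each of the other $L(U)-2$ walls $u$ cutting $U$ separates $q$ from $q'$.

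Let $U'$ be the part of $U$ on one side of $w'$. It contains an edge of $q$ and an edge of $q'$, both cut by $w$. Hence it shatters $\{w,u\}$ for each of these walls $u$. By minimality, different squares of $U'$ have different pairs of walls. By Step 3, each pair $\{w,u\}$ then cuts a square of $U'$.

Counting also $q$ and $q'$, the wall $w$ cuts at least $L(U)$ squares of $U$. But (16) allows at most $L(U)-1$. This proves Step 4.

A component $U$ of $S$ therefore contains no 3-cube, and it strongly shatters exactly $1+L(U)+F(U)$ sets. By (β) this number is $|U|$. By (F1), $U$ is a sheet. We collect the results of this section.

**Theorem 3.** *For a non-empty $S\subset B$ the following are equivalent:*

*(a) the problem on $S$ is solvable in every dimension;*

*(b) it is solvable in some dimension $M>D$;*

*(c) $S$ is free;*

*(d) the connected components of $S$ are sheets and satisfy (15).*

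## 6. Construction of the Lattice and Well-Posed Problems

### The solution formula

Let $U$ be a sheet. Each non-empty $U\cap h$ is connected, and hence full. So the condition in (12) says that $n\in[U\cap h]$. Thus $n\in\widehat U$ if and only if every *quadrant* $h\cap h'$ containing $n$ meets $U$. Here we allow equal or parallel walls.

Equivalently, if $p_{ij}$ is the projection onto the coordinates $i,j$, then
$$\widehat U=\{n\in B:\ p_{ij}(n)\in p_{ij}(U)\ \text{ for all } i<j\}.\tag{17}$$
The right-hand side is clearly contained in $\widehat U$. Conversely, let $n\in\widehat U$. Each of the connected sets $\{v\in U: v_i\le n_i\}$ and $\{v\in U: v_i\ge n_i\}$ has points with $v_j\le n_j$ and with $v_j\ge n_j$, and hence a point with $v_j=n_j$. The connected set $\{v\in U:v_j=n_j\}$ then has a point with $v_i=n_i$.

Now let $(A,x)$ be any regular lattice, in any dimension. Put $L=L(U)$, and use (14) to choose a basis $1,z^1,\dots,z^L$ of $\mathrm{Sol}_U(A)$. Write $x|_U=\sigma\circ z$, with $\sigma$ affine. Both $z$ and $\sigma$ are computed from the data on $U$ alone. Then
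$$x(n)=\sigma\big(z(n)\big),\qquad\text{where}\quad \{z(n)\}=\bigcap_{h\ni n}\langle z(U\cap h)\rangle ,\qquad n\in\widehat U .\tag{18}$$
Indeed, by (4) an extensive lattice of $A$ satisfies $y|_U=\iota\circ z$ for an injective affine map $\iota$. Again by (4), $y(n)\in\langle y(U\cap h)\rangle\subset\Pi_h$ for all $h\ni n$. So (18) follows from (6).

Only the half-spaces $v_i\le n_i$ and $v_i\ge n_i$ are needed in (18). Each vertex is therefore found by intersecting at most $2N$ subspaces, without constructing any intermediate vertex.

Next let $S$ be free, with components $S_k$. We claim that *$\widehat S$ is the disjoint union of the $\widehat S_k$, and any box with all sides positive which is contained in $\widehat S$ lies in a single $\widehat S_k$.*

Put $Y=(1,y)$, with $y$ generic. The linear spans $E_k$ of the sets $Y(S_k)$ form a direct sum, so the $\widehat S_k$ are disjoint. They are clearly contained in $\widehat S$. For $n\in\widehat S$, write $Y(n)=\sum Y_k$ with $Y_k\in E_k$. By uniqueness of this decomposition, $Y_k$ lies in the linear span of $Y(S_k\cap h)$ for every $h\ni n$. So $Y_k$ satisfies the homogeneous form of (7) and is a multiple of $Y(n)$. Choosing $k$ with $Y_k\ne0$ gives $n\in\widehat S_k$.

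The four vectors of a square form a circuit. If each lies in one of the $E_k$, they must all lie in the same one. Since $N\ge2$, any two vertices of the box in question are linked by a chain of its squares. This proves the claim.

In particular, by (18) and Theorem 2, $\widehat S$ is the exact domain of determinacy of a free set in every dimension.

### Classification

**Definition 4.** A set $S\subset B$ is a *Cauchy set* if

(C1) any two orthogonal walls which cut $B$ cut a common square of $S$;

(C2) for any three mutually orthogonal walls, at least one of the eight octants contains no point of $S$.

By (17), the Cauchy sets are exactly the sheets with $\widehat S=B$. By (F1), they are also exactly the sets which satisfy (C2) and have the largest possible number of points, $1+D+P$.

Let $S$ be a Cauchy set. By Theorem 3 the problem is solvable in every dimension. Formula (18) determines $x$. It also determines the extensive lattice $z$, and with it $A$. So the problem is well posed.

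Conversely, let the problem on some set $S$ be well posed in dimension $M$. Generic lattices then restrict to generic data, and the dimensions (3) and (9) agree:
$$2\big(P-F(S)\big)=M\big(d(S)-D-1\big).\tag{19}$$
Theorem 2 gives $\widehat S=B$, so $d(S)\ge r(S)=D+1$.

If (19) holds for two values of $M$, or if $F(S)\ge P$, then $d(S)=D+1$ and $S$ is free. If $M>D$, then $S$ is free by Theorem 3. In each case the claim above shows that $S$ has only one component. It is a sheet with $\widehat S=B$, that is, a Cauchy set. This establishes our main result.

**Theorem 4.** *For a non-empty $S\subset B$ the following are equivalent:*

*(a) $S$ is a Cauchy set;*

*(b) the problem on $S$ is well posed in every dimension;*

*(c) it is well posed in two different dimensions;*

*(d) it is well posed in one dimension $M>D$;*

*(e) it is well posed in one dimension, and $S$ contains at least $P$ squares.*

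*When these conditions hold, the solution is given by (18) with $U=S$.*

**Remark 1.** The exceptional dimension does occur, and $M>D$ cannot be replaced by $M\ge D$. Let $B=\{0,1\}^N$ with $N\ge3$, and let $M=D=N$. Let $S$ be the closed $2N$-gon with vertices $(1,\dots,1,0,\dots,0)$ and $(0,\dots,0,1,\dots,1)$. It contains no square, so it is not a Cauchy set. Each $S\cap h$ is a path with $[S\cap h]=B\cap h$, so Theorem 2 gives uniqueness. Both (3) and (9) equal $2N^2$, so the problem is well posed in this dimension.

**Remark 2.** Theorem 4 also holds for real lattices. Formula (18) gives a real solution for real data. In the converse we used only that the restriction map has dense image, that the dimensions agree, and that $\widehat S=B$. The first follows from real solvability. The second follows from real uniqueness, by the implicit function theorem at a generic real lattice. The third follows because the variation (10) can be chosen real.

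### The infinite lattice

Let $S\subset\mathbb Z^N$, and consider boxes in arbitrary position. We call the problem on $S$ *well posed on $\mathbb Z^N$* if two requirements hold in every dimension. First, it is solvable on every non-empty $S\cap B$. Second, each vertex of a generic lattice is determined by the data on $S\cap B$ for all sufficiently large $B$.

Suppose that $S$ satisfies (C1) and (C2) for all walls of $\mathbb Z^N$. Given $B$, enlarge it by one layer on every side to a box $B^+$. Let $p$ be the nearest-point projection onto $B^+$. Then $p(S)$ is a Cauchy set of $B^+$, so $S\cap B=p(S)\cap B$ is empty or a sheet, by (F2). The first requirement follows from Theorem 3. Since $p_{ij}(S)=\mathbb Z^2$ for all $i<j$, the second follows from (17) and (18).

Conversely, suppose that the problem is well posed, and fix a box $B_0$ with all sides positive. For large $B$, the set $S\cap B$ is free, and $B_0\subset\widehat{S\cap B}$ by Theorem 2. By the claim above, $B_0\subset\widehat U$ for one component $U$ of $S\cap B$, and $S\cap B_0\subset U$. Since $U$ is a sheet, (C1) holds for the walls cutting $B_0$, and $S\cap B_0$ shatters no three walls. Letting $B_0$ grow gives the following.

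**Theorem 5.** *The problem on $S\subset\mathbb Z^N$ is well posed on $\mathbb Z^N$ if and only if any two orthogonal walls cut a common square of $S$, and any three mutually orthogonal walls leave an octant free of $S$.*

The union of the coordinate planes satisfies these conditions, since it misses the octant opposite to the one containing the origin. So does the quasiperiodic surface formed by the points $n$ whose cubes $n+(-\frac12,\frac12)^N$ meet a 2-plane in general position in $\mathbb R^N$. Here the walls trace lines on the plane. Two orthogonal walls give crossing lines, and three lines cut out at most seven regions.

### Construction by hexahedra

In [1] the lattice is built by repeatedly finding the eighth vertex of a hexahedron as the intersection of three planes. We show that, for every sheet $U$, the set $\widehat U$ can be filled in this way.

We use induction along (F3), writing $U=U'\cup\{v\}$. A point of $\widehat U\setminus\widehat{U'}$ lies in a quadrant which meets $U$ only in $v$. This quadrant must exclude the neighbours of $v$ in $U$.

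If $v$ is attached across a new wall, one of the two half-spaces of the quadrant is the side $h\ni v$ of that wall. Since $\widehat U\cap h\subset[U\cap h]=\{v\}$, nothing has to be constructed.

If $v$ completes a square $q$, the quadrant is $Q=h\cap h'$, where $h$ and $h'$ are the sides of the walls of $q$ which contain $v$. We have $U\cap Q=\{v\}$. For $n\in\widehat U\cap Q$, formula (17) shows that the square $q_n=q+(n-v)$ is cut by the same walls as $q$.

The three vertices of $q_n$ other than $n$ belong to $\widehat{U'}$. To check this, take a quadrant containing one of them and distinguish three cases.

- If it uses only walls of $q$, it contains the corresponding vertex of $q\setminus\{v\}$.
- If it uses no wall of $q$, it contains $n$ and so meets $U$. If it contains $v$, it contains all of $q$.
- If exactly one of its half-spaces, $g$, does not belong to a wall of $q$, then $n\in g$. Either $q\subset g$, or $U\cap g$ meets $h$ and $h'$ but not $Q$. In both cases $U'\cap g$ has points on both sides of each wall of $q$.

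In every case the quadrant meets $U'$, as required.

Now let $n\ne v$. Among the half-spaces containing $n$ but not $v$, choose $g$ with $U\cap g$ minimal under inclusion. Their walls all cut the connected set $U$, so different ones have different intersections with $U$. Hence no half-space $g'\ne g$ containing $n$ satisfies $U\cap g'\subset g$.

It follows that $n$ is adjacent to the wall of $g$, and that every quadrant containing its neighbour $n'$ across this wall meets $U$. So $n'$ lies in $\widehat U\cap Q$ and is closer to $v$. By induction on the distance from $v$, seven vertices of the cube $q_n\cup q_{n'}$ are known, and $n$ is the eighth.

For generic data with $M\ge3$ the hexahedra are not flat, so by (5) the three planes meet in one point. We obtain the following complement to Theorem 4.

**Corollary.** *If a problem on $B$ is well posed in two different dimensions, then for every $M\ge3$ its generic solution can be constructed by successive intersections of three planes.*

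## 7. Final Remarks

The well-posed problems have been described by a single counting property: their sets attain equality in the Sauer-type bound (F1), subject to (C2). Locality of the construction was not assumed. By the Corollary, it follows from well-posedness.

The representation (7) also bears on the question about singularities raised at the end of [1]. The vertex $y^f(n)$ can go to infinity only when the determinant $\tau(n)=\det(df_h)_{h\ni n}$ vanishes. As polynomials in $f$, these determinants are irreducible, and different vertices give different sets of rows. At a generic point of the hypersurface $\tau(n)=0$, all the other vertices therefore remain finite.

Two questions about small ambient dimension remain open. We have not listed the sets which, as in Remark 1, are well posed in a single dimension $M\le D$. Also, when $M<D$ and $S$ is not free, Theorem 2 gives only an upper bound for the domain of determinacy.
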